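# Virasoro-type reductions of W-algebras by inverting one mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasquel, Kovalchuk and Nakatsuka established Virasoro-type reductions, and their inverses, for classical W-algebras of height two. We give a short uniform proof. Explicit changes of variables in the BRST complex compute the localization of the W-algebra at a single operator $G^+_{(-1)}$, and both the reduction and its inverse follow. The argument works at every level and for all Kazhdan–Lusztig modules.

## 1. Introduction

Let $\Lambda$ be the vertex superalgebra freely generated by odd fields $\varphi,\varphi^*$ with $[\varphi_\lambda\varphi^*]=1$. Let $G$ be an even element of a vertex algebra with $[G_\lambda G]=0$. The *Virasoro-type reduction* of a module $L$ is
$$H_G^\bullet(L)=H^\bullet\big(L\otimes\Lambda,\ ((G+1)\varphi^*)_{(0)}\big).$$
Consider the following nilpotent orbits, where $r\in\{0,1\}$ and $N>r$.

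| $\mathfrak g$ | $\mathbb O$ | $\widehat{\mathbb O}$ | $r \bmod 2$ |
|---|---|---|---|
| $\mathfrak{sl}_{N+N'}$, $N\ge N'\ge1$ | $[N,N']$ | $[N+1,N'-1]$ | $0$ |
| $\mathfrak{so}_{2N+1}$ | $[N,N,1]$ | $[N+r+1,N-r-1,1]$ | $N$ |
| $\mathfrak{sp}_{2N}$ | $[N,N]$ | $[N+r+1,N-r-1]$ | $N+1$ |
| $\mathfrak{so}_{2N}$ | $[N,N]$ | $[N+r+1,N-r-1]$ | $N$ |

We use the good gradings and the generator $G^+\in\mathcal W^k(\mathfrak g,\mathbb O)$ of [FKN]; they are specified in §§3–4. Write $H_{\mathbb O}$ for quantum Hamiltonian reduction and $\Pi$ for the half-lattice vertex algebra.

**Theorem 1.** *For every row of the table and every $k\in\mathbb C$:*

1. *$H^n_{G^+}(\mathcal W^k(\mathfrak g,\mathbb O))\cong\delta_{n,0}\,\mathcal W^k(\mathfrak g,\widehat{\mathbb O})$ as vertex algebras.*
2. *There is an embedding of vertex algebras $\mathcal W^k(\mathfrak g,\mathbb O)\hookrightarrow\mathcal W^k(\mathfrak g,\widehat{\mathbb O})\otimes\Pi$.*
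3. *For $M$ in the Kazhdan–Lusztig category and $i\in\mathbb Z$, there is a natural isomorphism of $\mathcal W^k(\mathfrak g,\widehat{\mathbb O})$-modules $H^n_{G^+}(H^i_{\mathbb O}(M))\cong\delta_{n,0}\,H^i_{\widehat{\mathbb O}}(M)$.*

### Previous results

Theorems A and B of [FKN] give (2), and the degree-zero parts of (1) and (3), for generic $k$. Their proof compares the screening operators of Genra's Wakimoto realizations [Ge], family by family. They extend (2) to all levels by continuity. When $G^+$ lies in an affine $\mathfrak{sl}_2$ subalgebra, they extend (1) using exactness of the $\mathfrak{sl}_2$ reduction. For $r=1$ they leave (1) at arbitrary level as an expectation. The case $\mathfrak g=\mathfrak{sl}_2$ of (2) is due to Semikhatov [Se] and Adamović [Ad].

There are three later general approaches.

- Fasquel and Nakatsuka [FN] prove partial reductions for a large class of pairs of even gradings, at generic level, again with screening operators. The bigrading and the pairing used in §3 appear there.
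- Butson and Nair [BN] prove inverse reduction in type A at generic level, by localizing chiral quantizations of equivariant Slodowy slices.
- Genra and Juillard [GJ] prove reduction by stages at all levels, using arc spaces and spectral sequences. Their hypotheses require $\mathfrak g_{1,0}=0$ in the notation of §3. For the gradings used here, this fails whenever the second part of the partition is at least 4.

### What is new

We deduce all of Theorem 1 from one statement, Theorem 5. In types A, C and D it says
$$\mathcal W^k(\mathfrak g,\mathbb O)\big[(G^+_{(-1)})^{-1}\big]\cong\mathcal W^k(\mathfrak g,\widehat{\mathbb O})\otimes\Pi,$$
and in type B the same holds up to a $\mathbb Z/2$ twist. The inverse reduction is the localization map. The reduction follows because $G^+_{(-1)}$ acts as $-1$ on $H_{G^+}$, so inverting it does not change this cohomology.

The proof needs no Wakimoto realization, genericity, continuity argument, spectral sequence or geometry. Its only structural input is the Kac–Wakimoto PBW theorem, used to recognize $G^+$ and to see that $G^+_{(-1)}$ is injective. It also proves the all-level statement expected in [FKN], and removes the genericity assumption from their theorem on modules. We do not treat their separate Theorem C on $\mathcal W_\infty$-algebras.

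Several ideas come from elsewhere. Step 2 in §3 is a chiral version of root exchange for Whittaker models [GGS]. Lemma 2 is an explicit abelian case of the semi-infinite Shapiro lemma [Vo]. Localization at $(-1)$-modes appears in [Bo, ADS]. Lemma 3(c) is closely related to computations in [FFR], and Lemma 4 abstracts the free-field automorphisms of [Fe, FKN].

## 2. Conventions and three lemmas

Put $V=V^k(\mathfrak g)$. Throughout, $M$ is a $V$-module on which $\mathfrak g$ acts locally finitely, and in which each vector is killed by all sufficiently long products of modes $y_{(n)}$ with $y\in\mathfrak g$, $n>0$. This includes $V$ and all Kazhdan–Lusztig modules.

Each complex built from $M$ is a module over the corresponding vertex superalgebra built from $V$. A *morphism* is a family of linear maps $\theta$, natural in $M$, with $\theta(1)=1$ and $\theta(a_{(n)}m)=\theta(a)_{(n)}\theta(m)$. Zero modes are derivations, so the exponential of a locally nilpotent even zero mode is an invertible morphism.

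### 2.1 BRST complexes

Fix a Borel subalgebra with nilradical $\mathfrak n_+$. Let $\mathfrak m\subset\mathfrak n_+$ be a subalgebra with basis $y_\alpha$. Let $\Lambda(\mathfrak m)$ be its ghost system, with odd generators $\varphi_y$ (linear in $y\in\mathfrak m$) and $\varphi^\alpha$, where $[\varphi_{y_\alpha}{}_\lambda\varphi^{\alpha'}]=\delta_{\alpha,\alpha'}$. For a linear map $\rho$ from $\mathfrak m$ to a vertex algebra $F$, put
$$Q_{\mathfrak m}=\sum_\alpha y_\alpha\varphi^\alpha-\frac12\sum_{\alpha,\alpha'}\varphi^\alpha\varphi^{\alpha'}\varphi_{[y_\alpha,y_{\alpha'}]},\qquad \psi_\rho=\sum_\alpha\rho(y_\alpha)\varphi^\alpha .$$
If $[\rho(y)_\lambda\rho(y')]=\rho([y,y'])$, we obtain the usual complex
$$C(\mathfrak m,\rho)=\big(M\otimes F\otimes\Lambda(\mathfrak m),\ (Q_{\mathfrak m}+\psi_\rho)_{(0)}\big).$$
For $F=\mathbb C$, the condition says that $\rho$ is a character.

For $a$ in the Borel subalgebra normalizing $\mathfrak m$, put $\hat a=a+\sum_\alpha\varphi_{[a,y_\alpha]}\varphi^\alpha$. The form $\kappa(a,a')=k(a|a')+\operatorname{tr}_{\mathfrak m}(\operatorname{ad}a\operatorname{ad}a')$ on such elements vanishes if one argument lies in $\mathfrak n_+$. Wick's theorem gives
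$$
\begin{gathered}
[\hat a_\lambda\hat a']=\widehat{[a,a']}+\lambda\kappa(a,a'),\qquad
[\hat a_\lambda\psi_\rho]=-\psi_{\rho\circ\operatorname{ad}a},\\
[\hat a_\lambda Q_{\mathfrak m}]=\lambda\sum_\alpha\kappa(a,y_\alpha)\varphi^\alpha=0.
\end{gathered}\tag{1}
$$

A pair $(f,x)$ is *good* if $\operatorname{ad}x$ defines a $\frac12\mathbb Z$-grading with $f\in\mathfrak g_{-1}$ and $\mathfrak g^f\subset\mathfrak g_{\le0}$. The form $(f|[\cdot,\cdot])$ on $\mathfrak g_{1/2}$ is then nondegenerate. Let $F$ be generated by free fields $\Phi_y$, $y\in\mathfrak g_{1/2}$, with $[\Phi_y{}_\lambda\Phi_{y'}]=(f|[y,y'])$. Set $\rho_f(y)=\Phi_y$ on $\mathfrak g_{1/2}$ and $\rho_f(y)=(f|y)$ on $\mathfrak g_{\ge1}$. By definition [KRW],
$$H^\bullet_f(M)=H^\bullet(C(\mathfrak g_{>0},\rho_f)),\qquad \mathcal W^k(\mathfrak g,f)=H^0_f(V).$$
For $y\in\mathfrak g_i$, the fields $y$ and $\varphi_y$ have weight $1-i$, and the dual ghost has weight $i$. Each $\Phi_y$ has weight $\frac12$.

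**PBW theorem** ([KW, §4]; see also [DK, §5]). *The algebra $\mathcal W^k(\mathfrak g,f)$ is freely generated by fields attached to any ordered homogeneous basis of $\mathfrak g^f$. The field attached to $y\in\mathfrak g^f\cap\mathfrak g_{-i}$ has weight $1+i$.*

If a semisimple $h\in\mathfrak g_0$ commutes with $f$, it acts on the complex. For a basis of $h$-eigenvectors, we take generators with the same eigenvalues.

### 2.2 Adding an abelian subalgebra

Let $B$ be the $\beta\gamma$-system, with $[\beta_\lambda\gamma]=1$. The complex $K=(B\otimes\Lambda,(\beta\varphi^*)_{(0)})$ is the free supercommutative algebra on the creation modes, with differential $\varphi_{(-n)}\mapsto\beta_{(-n)}$ and $\gamma_{(-n)}\mapsto\varphi^*_{(-n)}$. This is a Koszul complex, so $H^\bullet(K)=\mathbb C$.

**Lemma 2.** *Let $\mathfrak a\oplus\mathfrak m\subset\mathfrak n_+$ be a subalgebra in which $\mathfrak m$ is an ideal and $\mathfrak a$ is an abelian subalgebra with basis $a_s$. Let $\chi$ be a character of $\mathfrak m$. Define $\rho:\mathfrak a\oplus\mathfrak m\to B^{\otimes\dim\mathfrak a}$ by*
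$$\rho(a_s)=\beta_s,\qquad \rho(y)=\chi\Big(\exp\Big(\sum_s\gamma_s\operatorname{ad}a_s\Big)y\Big)\quad(y\in\mathfrak m).$$
*There is a morphism $C(\mathfrak m,\chi)\to C(\mathfrak a\oplus\mathfrak m,\rho)$ that is a quasi-isomorphism. If $\chi\circ\operatorname{ad}a_s=0$, it sends the class of the cocycle $\hat a_s$ to the class of $-\beta_s$.*

*Proof.* All hats refer to $\mathfrak m$. The inclusion of $C(\mathfrak m,\chi)$ into $C(\mathfrak m,\chi)\otimes K^{\otimes\dim\mathfrak a}$ is a quasi-isomorphism. The latter complex has the same underlying space as $C(\mathfrak a\oplus\mathfrak m,\rho)$. On it consider
$$X=\sum_s(\hat a_s\gamma_s)_{(0)}=\sum_{s}\sum_{n\in\mathbb Z}\hat a_{s(n)}\gamma_{s(-n-1)}.$$
By (1), all modes in this sum commute. Every term contains a mode of nonnegative index. Those modes are locally nilpotent, and almost all of them kill any given vector. Hence $X$ is locally nilpotent.

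By (1), the automorphism $\exp(-X)$ fixes $Q_{\mathfrak m}$, the $\hat a_s$, and the ghosts $\varphi_{a_s},\varphi^s$ of $\mathfrak a$. It sends $\beta_s$ to $\beta_s+\hat a_s$, and $\psi_\chi$ to $\psi_{\rho|_{\mathfrak m}}$. Since $Q_{\mathfrak a\oplus\mathfrak m}=Q_{\mathfrak m}+\sum_s\hat a_s\varphi^s$, we get
$$\exp(-X)\Big(Q_{\mathfrak m}+\psi_\chi+\sum_s\beta_s\varphi^s\Big)=Q_{\mathfrak a\oplus\mathfrak m}+\psi_\rho .$$
Thus $\exp(-X)$ identifies the two differentials. Finally, $\hat a_s+\beta_s$ is the coboundary of $\varphi_{a_s}$ in $C(\mathfrak a\oplus\mathfrak m,\rho)$. ∎

### 2.3 Localization and the half-lattice algebra

Let $\pi$ be the Heisenberg vertex algebra on $c,p$, with $[c_\lambda p]=\lambda$ and $[c_\lambda c]=[p_\lambda p]=0$. For $S\subset\mathbb Q$, put $\Pi_S=\bigoplus_{q\in S}\pi\otimes\mathsf e^{qc}$. Then $\Pi_{\mathbb Q}$ is a vertex algebra, with $c_{(0)}=0$, $p_{(0)}\mathsf e^{qc}=q\,\mathsf e^{qc}$ and
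$$Y(\mathsf e^{qc},z)=\mathsf e^{qc}\exp\Big(q\sum_{n\ne0}\frac{c_{(-n)}}{n}z^n\Big).\tag{2}$$
The half-lattice algebra is $\Pi=\Pi_{\mathbb Z}$. Rescaling $c$ and $p$ inversely shows that $\Pi_{\frac12\mathbb Z}\cong\Pi$. We use the standard embedding [FMS]
$$B\hookrightarrow\Pi,\qquad\beta\mapsto\mathsf e^c,\quad\gamma\mapsto-(p+\tfrac12c)_{(-1)}\mathsf e^{-c}.$$

A map $L\to L'$ of $\mathbb C[g]$-modules is a *localization at $g$* if it identifies $L'$ with $\mathbb C[g^{\pm1}]\otimes_{\mathbb C[g]}L$. Localization is exact. So a map of complexes of $\mathbb C[g]$-modules that is a localization induces a localization on cohomology.

**Lemma 3.**

(a) *If $L\to L'$ commutes with the modes of $G$ and is a localization at $G_{(-1)}$, then $H_G^\bullet(L)\to H_G^\bullet(L')$ is bijective.*

(b) *The embedding $B\to\Pi$ is a localization at $\beta_{(-1)}$.*

(c) *Let $G=-\mathsf e^c$. For $\sigma\in\mathbb Q/\mathbb Z$ we have $H_G^\bullet(\Pi_\sigma)=\mathbb C\epsilon_\sigma$, where $\epsilon_\sigma\neq0$ is the class of $\mathsf e^{qc}$ for any $q\in\sigma$. Moreover $Y(\epsilon_\sigma,z)\epsilon_\tau=\epsilon_{\sigma+\tau}$.*

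*Proof.* (a) The differential $d$ satisfies $[d,\varphi_{(-1)}]=G_{(-1)}+1$. So $G_{(-1)}$ commutes with $d$ and acts as $-1$ on cohomology. Localizing the cohomology therefore changes nothing.

(b) By (2), the operator $\beta_{(-1)}$ on $\Pi$ is the shift $\mathsf e^c$ times $1+\nu$, where $\nu$ lowers the degree in the variables $p_{(-n)}$. It is therefore invertible, and we get an injection
$$\mathbb C[\beta_{(-1)}^{\pm1}]\,[\beta_{(-n-1)},\gamma_{(-n)}:n\ge1]\longrightarrow\Pi.$$
Give $\beta,\mathsf e^{qc}$ weight 0 and $\gamma,c,p$ weight 1. For each integer eigenvalue of $p_{(0)}$, both sides have graded dimension $\prod_{n\ge1}(1-z^n)^{-2}$. Hence the injection is bijective.

(c) The automorphism $\beta\mapsto1-\beta$, $\gamma\mapsto-\gamma$ identifies the complex computing $H_G(B)$ with $K$. So $H_G^\bullet(\Pi)=\mathbb C$ by (a) and (b). The shift $\mathsf e^{qc}:\Pi\to\Pi_{q+\mathbb Z}$ is bijective and commutes with the modes of $G$. Thus the class of $\mathsf e^{qc}$ is a basis of $H_G^\bullet(\Pi_{q+\mathbb Z})$.

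In cohomology $\mathsf e^c=1$, and hence $c=\mathsf e^{-c}\partial\mathsf e^c=0$. By (2), the class of $\mathsf e^{qc}$ depends only on $q+\mathbb Z$, and the product formula holds. ∎

### 2.4 Rescaling by $\mathsf e^c$

**Lemma 4.** *Let $E$ be a vertex superalgebra and $J\in E$ an even element with $[J_\lambda J]=\kappa\lambda$. Suppose that $J_{(0)}$ is diagonalizable with rational eigenvalues, and that each vector is killed by all sufficiently long products of the $J_{(n)}$, $n>0$. Then $E\otimes\Pi_{\mathbb Q}$ has an automorphism $T$ with*
$$T(\mathsf e^{qc})=\mathsf e^{qc},\qquad T(p)=p-J-\tfrac\kappa2c,$$
$$T(v)=\exp\Big(\sum_{n>0}\frac{J_{(n)}c_{(-n)}}{n}\Big)(v\otimes\mathsf e^{qc})\quad\text{if }v\in E,\ J_{(0)}v=qv.$$
*If an $E$-module $L$ satisfies the same two conditions, the last formula defines a compatible automorphism of $L\otimes\Pi_{\mathbb Q}$.*

*Proof.* We adjoin a logarithm of $\mathsf e^c$. Let $B'$ be a $\beta\gamma$-system with generators $P,\phi$, where $[P_\lambda\phi]=1$. Extend all $n$-th products to $(E\otimes B')((t))$ coefficientwise, and substitute
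$$p=t^{-1}P,\qquad c=t\,\partial\phi,\qquad\mathsf e^{qc}=\exp(qt\phi).$$
This embeds $E\otimes\Pi_{\mathbb Q}$ in $(E\otimes B')((t))$, since distinct exponentials are linearly independent. It preserves products, since $t^{-1}P$ and $t\partial\phi$ have the brackets of $p$ and $c$, and $\exp(qt\phi(z))$ is exactly (2).

The operator $D=(J\phi)_{(0)}$ is a derivation, so $T=\exp(tD)$ preserves all products. We have $D\phi=0$, $DP=-J$ and $DJ=\kappa\,\partial\phi$. On vectors not involving $P$,
$$tD=t\phi_{(-1)}J_{(0)}+\sum_{n>0}\frac{J_{(n)}c_{(-n)}}n .$$
This gives the stated formulas. They show that $T$ maps generators of $E\otimes\Pi_{\mathbb Q}$ into $E\otimes\Pi_{\mathbb Q}$. So does $T^{-1}$, which is obtained by replacing $J$ with $-J$. The same proof applies to $L\otimes\Pi_{\mathbb Q}$, which is generated by $L\otimes1$. ∎

## 3. The localization theorem

Let $(f_1,x_1)$ and $(f_2,x_2)$ be good pairs with $[x_1,x_2]=0$. Let $\mathfrak g_{i,j}$ be the joint eigenspace of $(\operatorname{ad}x_1,\operatorname{ad}x_2)$ with eigenvalues $(i,j)$. Assume:

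- **(H1)** $\mathfrak g_{i,j}=0$ unless $j\in\mathbb Z$ and $|i-j|\le1$. Also $\dim\mathfrak g_{1/2,0}\le1$.
- **(H2)** $f_1\in\mathfrak g_{-1,-1}$ and $f_0:=f_2-f_1\in\mathfrak g_{0,-1}$.
- **(H3)** $\mathfrak g^{f_1}\cap\mathfrak g_{0,1}=\mathbb Ce$, where $(f_0|e)=1$.

Choose the Borel subalgebra to contain $x_1,x_2$, with $\mathfrak g_{i,j}\subset\mathfrak n_+$ for $i+j>0$.

The element $h=x_2-x_1$ acts on $M$, on the ghosts and on the fields $\Phi_y$. Call its total eigenvalue the *charge*; it is rational. The differential for $f_1$ preserves charge, and the one for $f_2$ preserves it modulo $\mathbb Z$. Thus
$$H_{f_2}^\bullet(M)=\bigoplus_{\sigma\in\mathbb Q/\mathbb Z}H_{f_2}^\bullet(M)_\sigma .$$
In Lemma 2 we give $\beta_s$ the charge of $a_s$, and $\gamma_s$ the opposite charge. The map of that lemma then preserves charge.

Let $G^+\in\mathcal W^k(\mathfrak g,f_1)$ be the generator attached to $e$. By the PBW theorem and (H3), it spans the subspace of weight 1 and charge 1.

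**Theorem 5.** *For every $k$ there is a morphism, preserving cohomological degree,*
$$\theta:H^\bullet_{f_1}(M)\longrightarrow\bigoplus_{\sigma\in\mathbb Q/\mathbb Z}H^\bullet_{f_2}(M)_\sigma\otimes\Pi_\sigma ,$$
*which sends $G^+$ to $-1\otimes\mathsf e^c$ and is a localization at $G^+_{(-1)}$.*

*Proof.* Put
$$\mathfrak a=\mathfrak g_{0,1},\qquad\mathfrak b=\mathfrak g_{1,0},\qquad\mathfrak r=\bigoplus_{i,j>0}\mathfrak g_{i,j},$$
$$\mathfrak m_1=\mathfrak b\oplus\mathfrak r,\qquad\mathfrak m_2=\mathfrak a\oplus\mathfrak r,\qquad\mathfrak n=\mathfrak a\oplus\mathfrak b\oplus\mathfrak r .$$
By (H1), $\mathfrak a$ and $\mathfrak b$ are abelian and $[\mathfrak n,\mathfrak n]\subset\mathfrak r$. So $\mathfrak m_1$ and $\mathfrak m_2$ are ideals of $\mathfrak n$. For degree reasons, $\chi_l=(f_l|\cdot)$ is a character of $\mathfrak m_l$ for $l=1,2$. The $x_2$-grading is integral with positive part $\mathfrak m_2$, so $C(\mathfrak m_2,\chi_2)$ is the complex defining $H_{f_2}(M)$.

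**Step 1: $C(\mathfrak m_1,\chi_1)$ computes $H_{f_1}(M)$.** The positive part of the $x_1$-grading is $\mathfrak g_{1/2,0}\oplus\mathfrak m_1$. Its piece of degree $\frac12$ is $\mathfrak g_{1/2,0}\oplus\mathfrak g_{1/2,1}$. These two summands are isotropic and dually paired by $(f_1|[\cdot,\cdot])$.

If they vanish, there is nothing to prove. Otherwise choose basis vectors $u,v$ of them with $(f_1|[u,v])=1$, and apply Lemma 2 to $\mathbb Cu\oplus\mathfrak m_1$. It gives $\rho(u)=\beta$, $\rho(v)=\gamma$, and $\rho=(f_1|\cdot)$ in $x_1$-degree at least 1. This is $\rho_{f_1}$, with $\Phi_u=\beta$ and $\Phi_v=\gamma$.

Since $[e,f_1]=0$, the element $\hat e$ is a cocycle of $C(\mathfrak m_1,\chi_1)$ by (1). Let $G\in\mathcal W^k(\mathfrak g,f_1)$ be its class. The operator $X=(\hat u\,\Phi_v)_{(0)}$ preserves weight and charge, so $G=\xi G^+$ for some $\xi\in\mathbb C$. We first prove the theorem with $G$ in place of $G^+$.

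**Step 2: a common complex.** Consider the pairing $(f_1|[a,b])$ on $\mathfrak a\times\mathfrak b$. Its left kernel is $\mathfrak a\cap\mathfrak g^{f_1}=\mathbb Ce$. Its right kernel is $\mathfrak b\cap\mathfrak g^{f_1}$, which is zero by goodness. We can therefore choose bases $a_0=e,a_1,\dots,a_\ell$ of $\mathfrak a$ and $b_1,\dots,b_\ell$ of $\mathfrak b$ with
$$(f_0|a_s)=\delta_{s,0},\qquad(f_1|[a_s,b_{s'}])=\delta_{s,s'}.$$

Apply Lemma 2 to $\mathfrak n=\mathfrak a\oplus\mathfrak m_1$ with $\chi_1$, and to $\mathfrak n=\mathfrak b\oplus\mathfrak m_2$ with $\chi_2$. The functionals $(f_1|\cdot)$ and $(f_0|\cdot)$ are supported on $\mathfrak g_{1,1}$ and $\mathfrak g_{0,1}$ respectively. So the two resulting maps are as follows, where $1\le s\le\ell$.

| | $a_0$ | $a_s$ | $b_s$ | $y\in\mathfrak r$ |
|---|---|---|---|---|
| $\rho_1$ | $\beta_0$ | $\beta_s$ | $\gamma_s$ | $\chi_1(y)$ |
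| $\rho_2$ | $1$ | $-\gamma'_s$ | $\beta'_s$ | $\chi_1(y)$ |

Identify $\beta'_s=\gamma_s$ and $\gamma'_s=-\beta_s$, which respects the brackets. The rows now differ only in their first entry.

Let $C=M\otimes B^{\otimes\ell}\otimes\Lambda(\mathfrak n)$, and let $\psi$ be the ghost dual to $a_0$. With $y_\alpha$ a homogeneous basis of $\mathfrak r$, put
$$Q=Q_{\mathfrak n}+\sum_{s=1}^\ell(\beta_s\varphi^{a_s}+\gamma_s\varphi^{b_s})+\sum_\alpha\chi_1(y_\alpha)\varphi^\alpha .$$
Writing $\beta=\beta_0$, we have shown that
$$H_{f_1}(M)\cong H\big(C\otimes B,\ (Q+\psi\beta)_{(0)}\big),\qquad H_{f_2}(M)\cong H\big(C,\ (Q+\psi)_{(0)}\big).\tag{3}$$
By the last assertion of Lemma 2, $G$ corresponds to the class of $-\beta$.

**Step 3: invert $\beta$ and scale it away.** The operator $\beta_{(-1)}$ commutes with the first differential in (3). By Lemma 3(b), the morphism
$$H_{f_1}(M)\longrightarrow H\big(C\otimes\Pi,\ (Q+\psi\,\mathsf e^c)_{(0)}\big)\tag{4}$$
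is a localization at $G_{(-1)}$.

Put $J=\hat h-\sum_{s=1}^\ell\gamma_s\beta_s$, where the hat refers to $\mathfrak n$. Then $J_{(0)}$ is the charge on $C$. The hypotheses of Lemma 4 hold by (1), by our assumption on $M$, and because positive modes lower a nonnegative weight grading on the free fields.

The fields $\beta_s,\varphi^{b_s}$ have charge $1$, and $\gamma_s,\varphi^{a_s},\psi$ have charge $-1$. The ghosts $\varphi^\alpha$ with $\chi_1(y_\alpha)\ne0$ have charge $0$. All these fields are killed by $J_{(n)}$ for $n>0$. Together with (1), this gives
$$[J_\lambda Q]=0,\qquad[J_\lambda\psi]=-\psi .$$
Thus the automorphism $T$ of Lemma 4 satisfies $T(Q)=Q$ and $T(\psi)=\psi\,\mathsf e^{-c}$. Hence
$$T(Q+\psi\,\mathsf e^c)=Q+\psi .$$

Now $C\otimes\Pi$ is the part of $C\otimes\Pi_{\mathbb Q}$ on which $p_{(0)}$ has integer eigenvalues, and $Tp_{(0)}T^{-1}=p_{(0)}-J_{(0)}$. So $T$ maps $C\otimes\Pi$ onto $\bigoplus_\sigma C_\sigma\otimes\Pi_\sigma$, where $C_\sigma$ is the part of $C$ with charge in $\sigma$. The new differential acts on $C$ alone. By (3), $T$ identifies the target of (4) with $\bigoplus_\sigma H_{f_2}(M)_\sigma\otimes\Pi_\sigma$.

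The image of $G$ is $-1\otimes\mathsf e^c$, which is nonzero. Hence $\xi\ne0$. To replace $G$ by $G^+$, precompose with the automorphism of $H_{f_1}(M)$ that acts on charge $q$ by $\exp(q\log\xi)$. ∎

**Corollary 6.** *Under (H1)–(H3), the three conclusions of Theorem 1 hold for the orbits $\mathbb O$ of $f_1$ and $\widehat{\mathbb O}$ of $f_2$.*

*Proof.* Theorem 5 and Lemma 3(a),(c) give
$$H^n_{G^+}(H^i_{f_1}(M))\cong\bigoplus_\sigma H^i_{f_2}(M)_\sigma\otimes H^n_{-\mathsf e^c}(\Pi_\sigma)=\delta_{n,0}\bigoplus_\sigma H^i_{f_2}(M)_\sigma\otimes\epsilon_\sigma .$$
Since $Y(\epsilon_\sigma,z)\epsilon_\tau=\epsilon_{\sigma+\tau}$, erasing the factors $\epsilon_\sigma$ preserves vertex operators. This proves conclusions 1 and 3.

For $M=V$, all charges lie in $\frac12\mathbb Z$. So $\theta$ gives a homomorphism
$$\mathcal W^k(\mathfrak g,f_1)\longrightarrow\mathcal W^k(\mathfrak g,f_2)\otimes\Pi_{\frac12\mathbb Z}\cong\mathcal W^k(\mathfrak g,f_2)\otimes\Pi .$$
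Its kernel consists of the vectors killed by a power of $G^+_{(-1)}$. Take a PBW basis with the modes of $G^+$ on the left. These modes commute, so $G^+_{(-1)}$ maps the basis injectively into itself. The kernel is therefore zero, which proves conclusion 2. ∎

## 4. The orbits of height two

It remains to construct data satisfying (H1)–(H3) for each row of the table. Put $N'=N$ in types B, C and D, and set $\mu=(N+r+1)/2$.

Let $U=U_+\oplus U_-\oplus U_0$. Here $U_+$ has basis $u_1,\dots,u_N$ and $U_-$ has basis $v_1,\dots,v_{N'}$. In type B, $U_0=\mathbb Cw$; otherwise $U_0=0$. Vectors with indices out of range are zero. Define operators by the following formulas, with all unlisted values zero:
$$
\begin{aligned}
f_1u_i&=u_{i-1},& f_1v_i&=v_{i-1},\\
f_0u_i&=v_{i+r},& e\,v_i&=u_{i-r},\\
x_1u_i&=(i+r-\mu)u_i,& x_1v_i&=(i-\mu)v_i,\\
h\,u_i&=\tfrac12u_i,& h\,v_i&=-\tfrac12v_i .
\end{aligned}
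$$
Put $f_2=f_1+f_0$ and $x_2=x_1+h$. In type A, subtract scalars to make $x_1$ and $x_2$ traceless. Clearly $f_1$ has the Jordan type of $\mathbb O$. Up to conjugacy and scaling, these are the gradings of the pyramids in [FKN], and $e$ is the centralizer element defining their $G^+$.

**The operators lie in $\mathfrak g$.** In types B, C and D, make $U_\pm$ isotropic, let $w$ be a unit vector orthogonal to both, and set
$$\langle u_i,v_j\rangle=(-1)^{N+r}\langle v_j,u_i\rangle=(-1)^i\delta_{i+j,N+1}.$$
By the choice of $r$, this form is symmetric in types B and D and alternating in type C. The operators $f_1,x_1,h$ are skew-adjoint. For $l\in\{0,1\}$, the map $e_l:v_i\mapsto u_{i-l}$ satisfies
$$\langle e_lv_i,v_j\rangle+\langle v_i,e_lv_j\rangle=(-1)^{i-l}\big(1-(-1)^{r+l}\big)\delta_{i+j,N+1+l}.$$
Thus
$$e_l\in\mathfrak g\iff l=r.\tag{5}$$
In particular $e\in\mathfrak g$. The Gram matrix is orthogonal, so $\mathfrak g$ is closed under transposition, and $f_0=e^{\mathsf T}\in\mathfrak g$. In type D with $N$ even, conjugating by an element of $\mathrm O_{2N}\setminus\mathrm{SO}_{2N}$ gives the data for the other orbit of type $[N,N]$.

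**Conditions (H1)–(H3).** Condition (H2) is read off from the formulas.

The eigenvalues of $\operatorname{ad}h$ lie in $[-1,1]$. The eigenvalues of $x_2$ on $U$ differ by integers; in type B this uses $\mu\in\frac12+\mathbb Z$. The space $\mathfrak g_{1/2,0}$ can be nonzero only in type B. There its elements are determined by their value on $w$, which lies in a single $x_1$-eigenspace of $U_-$. This proves (H1).

An element of $\mathfrak g^{f_1}\cap\mathfrak g_{0,1}$ is a map $U_-\to U_+$ of $x_1$-degree zero commuting with $f_1$. It is determined by the image of $v_{N'}$, which is a multiple of $u_{N'-r}$. So this space is $\mathbb Ce$. Finally $\operatorname{tr}(f_0e)=N'-r\neq0$, so (H3) holds after rescaling $e$.

**Goodness and the orbit of $f_2$.** Call a Jordan block of $f$ spanned by $x$-eigenvectors a *string*. Its degrees run from some $a$ to some $b$ in unit steps, and we call $[a,b]$ its interval. For either pair $(f_l,x_l)$, the space $U$ is a direct sum of strings.

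Suppose that a nonzero map of degree $\delta$, from a string $[a,b]$ to a string $[a',b']$, commutes with $f$. The top vector has nonzero image, and the image contains the bottom vector of the target. Hence
$$\delta\le\min(a'-a,\ b'-b).$$
In particular $\delta\le0$ if one interval contains the other. So a pair is good whenever its intervals are nested.

For $(f_1,x_1)$, the strings are $U_+$, $U_-$ and, in type B, $U_0$. In type B, the intervals of $U_\pm$ contain the interval $\{0\}$ of $U_0$, because $N>r$. If $r=0$, the intervals of $U_\pm$ are nested too. If $r=1$, the inequality shows that the only maps of positive degree commuting with $f_1$ are the multiples of $e_0$, and $e_0\notin\mathfrak g$ by (5). So $(f_1,x_1)$ is good in both cases.

Now consider $f_2$ on $U_+\oplus U_-$. It has one Jordan block on the invariant subspace $U_-$ and one on the quotient, so it has at most two blocks. Its matrix entries are nonnegative, so the path
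$$u_N\to\cdots\to u_1\to v_{1+r}\to\cdots\to v_1$$
shows that $f_2^{N+r}u_N\ne0$. The vectors $u_N$ and $v_1$ have the largest and smallest $x_2$-degrees. Hence one string has length $N+r+1$, and its interval contains all degrees. The other has length $N'-r-1$. Therefore $f_2\in\widehat{\mathbb O}$.

In type B the multiset of $x_2$-degrees is symmetric about $0$. So the long interval, and then the short one if it is nonempty, is symmetric and contains $0$. In every type the intervals are thus nested, and $(f_2,x_2)$ is good.

Corollary 6 now proves Theorem 1. ∎
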